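\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\HB}{\operatorname{HB}}
\newcommand{\cHB}{\overline{\operatorname{HB}}}
\newcommand{\goes}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

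\title[Rigidity of horospheres]{Rigidity of horospheres in Teichm\"uller space without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su and Tan proved that a horosphere-preserving $C^1$-diffeomorphism of Teichm\"uller space is an extended mapping class. We consider an arbitrary map between Teichm\"uller spaces of complex dimension at least two that sends each horosphere \emph{into} a horosphere. We show that it is a surjective isometry as soon as its image meets every horoball. Neither continuity nor injectivity is assumed. We also determine all maps that send horospheres onto horospheres, and we prove a local version for injections between open sets.
\end{abstract}

\maketitle

\noindent AMS Mathematics Subject Classification: 32G15; 30F60; 51A05.

\noindent Keywords: Extremal length; horosphere; local rigidity; mapping class group; Teichm\"uller space.

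\section{Introduction}

The aim of this paper is to find the maps of Teichm\"uller space that respect its horospheres. We prove that the incidence relation between points and horospheres determines both the topology and the Teichm\"uller metric, even when it is known only on a small open set. The main tools are the inequality between extremal length and intersection number, and period coordinates for quadratic differentials.

\subsection{Background}
Let $\T$ and $\T'$ be the Teichm\"uller spaces of two surfaces $S=S_{g,n}$ and $S'=S_{g',n'}$ of finite type. Both spaces are always assumed to have complex dimension at least two. A non-zero measured foliation $\F$ defines a \emph{horosphere} and a \emph{horoball},
\[
\HS(\F)=\{X : \Ext_X(\F)=1\},\qquad \HB(\F)=\{X : \Ext_X(\F)<1\}.
\]
Rescaling $\F$ gives the other level sets of extremal length.

The hyperelliptic double covers identify $\T_{1,2}$ with $\T_{0,5}$, and $\T_{2,0}$ with $\T_{0,6}$. These identifications are isometries, and they match horospheres and horoballs, since pulling back a foliation doubles its extremal length. We therefore replace $S_{1,2}$ by $S_{0,5}$ and $S_{2,0}$ by $S_{0,6}$ throughout. With this convention, a map $\T\to\T'$ is called \emph{geometric} if it is induced by a homeomorphism $S\to S'$, which may reverse orientation. For $S=S'$ these are the extended mapping classes. Geometric maps are surjective isometries and carry horospheres onto horospheres.

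Su and Tan \cite{ST} proved that a $C^1$-diffeomorphism of $\T$ that maps every horosphere onto a horosphere is geometric. They also point out that their argument covers a homeomorphism $f$, provided that both $f$ and $f^{-1}$ have this property. Following Ivanov \cite{Iv}, they pass to an automorphism of the complex of curves, which requires the map to be defined on all of $\T$.

In the classical geometries, theorems of this kind need no regularity. Examples are Carath\'eodory's local theorem on circles \cite{Ca} and the theorem of Jeffers on hyperbolic geodesics \cite{Je}. Chubarev and Pinelis \cite{CP} removed injectivity from the fundamental theorem of affine geometry, and Li and Wang \cite{LW} studied injections that are not assumed to be onto. For the hyperbolic plane, which is the Teichm\"uller space of dimension one, Lo and Sane \cite{LS} showed that a bijection taking horocycles to horocycles is an isometry.

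\subsection{Main theorems}

\begin{definition}
Let $U\subset\T$ and $V\subset \T'$ be open. A \emph{horosphere of $U$} is a non-empty intersection of $U$ with a horosphere. A map $f:U\to V$ \emph{preserves horospheres} if the image of each horosphere of $U$ is a horosphere of $V$. It \emph{weakly preserves horospheres} if each such image is contained in a horosphere.
\end{definition}

No continuity is included in this definition. The principal theorem of the paper is as follows.

\begin{theorem}\label{thm:main}
Let $f:\T\to\T'$ be any map that weakly preserves horospheres. Then $f$ is geometric if and only if its image meets every horoball.
\end{theorem}

Horoballs are open and contain arbitrarily large metric balls. So the condition holds if $f$ is surjective, if its image is dense, or if its image is a net. For the notion of preservation used in \cite{ST}, we obtain a complete answer with no further hypothesis.

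\begin{corollary}\label{cor:onto}
Let $f:\T\to\T'$ be any map that preserves horospheres. Then either $f$ is geometric, or $f(\T)$ is a single horosphere. In particular, if $f$ is injective, then it is geometric.
\end{corollary}

The rigidity is also a local phenomenon.

\begin{theorem}\label{thm:local}
Let $U\subset\T$ and $V\subset\T'$ be non-empty open sets, and let $f:U\to V$ be an injection that preserves horospheres. Then $f$ is the restriction of a geometric map, and $f(U)=V$.
\end{theorem}

All three statements will be reduced to the next one.

\begin{theorem}\label{thm:cont}
Assume that $\dim\T=\dim\T'$, and let $U\subset\T$ be a non-empty open set. A continuous injection $f:U\to\T'$ that weakly preserves horospheres is the restriction of a geometric map.
\end{theorem}

\begin{remark}
The second case of Corollary \ref{cor:onto} occurs, even for continuous maps. A horosphere $H\subset\T'$ is homeomorphic to a Euclidean space \cite{GM}. Concatenating Peano curves gives a continuous map $c:[0,\infty)\to H$ with $c([r,\infty))=H$ for all $r$. Horospheres are connected and unbounded, so $X\mapsto c(d_\T(X_0,X))$ sends each of them onto $H$.

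An unbranched covering of closed surfaces of degree $k>1$ induces an embedding of Teichm\"uller spaces that multiplies extremal lengths by $k$, and hence weakly preserves horospheres. Thus the equality of dimensions in Theorem \ref{thm:cont} is needed. Also, in Theorem \ref{thm:main} the condition on the image cannot be replaced by continuity and injectivity.
\end{remark}

We now describe the proofs. Two horospheres can meet only if their foliations have intersection number at most one. We use this to show that $f$ is continuous, provided that the horospheres through $X$ account for a dense set of horospheres through $f(X)$ (Proposition \ref{prop:cont}). In Theorem \ref{thm:main}, density comes from points of the image that lie deep in horoballs. In Theorem \ref{thm:local}, it comes from chains of tangent horospheres.

For Theorem \ref{thm:cont}, we use the description of tangency by the equation $i(\F,\G)=1$, which is taken from \cite{ST}. In period coordinates this equation is the incidence relation between points and hyperplanes. A theorem of Shiffman \cite{Sh} then shows that $f$ acts on foliations by projective transformations, near a generic point. These transformations are in fact linear, because the exchange of vertical and horizontal foliations on a fixed Riemann surface preserves volume, as observed by Dumas \cite{Du}. It follows that the derivative of $f$ is an isometry.

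\begin{remark}
The last step uses Royden's infinitesimal theorem. Hence, unlike \cite{ST}, we do not obtain a new proof of his classification of isometries. We do not know whether a bijection between two proper open subsets that only weakly preserves horospheres must be continuous.
\end{remark}

\subsection{Organization of the article}
The known results that we need are stated in \S\ref{sec:pre}. Incidence properties of horospheres and the criterion for continuity are the subject of \S\ref{sec:horo}. Theorem \ref{thm:cont} is proved in \S\ref{sec:emb}, Theorem \ref{thm:main} and Corollary \ref{cor:onto} in \S\ref{sec:global}, and Theorem \ref{thm:local} in \S\ref{sec:local}.

\section{Preliminaries}\label{sec:pre}

Write $N=6g-6+2n\geq4$ and $N'\ge 4$ for the real dimensions of $\T$ and $\T'$. The notation below is used for both spaces. We write $\ii=\sqrt{-1}$.

\subsection{Measured foliations and quadratic differentials}
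Let $\MF$ be the space of classes of \emph{non-zero} measured foliations. The intersection number $i(\cdot,\cdot)$ is continuous and homogeneous in each variable, and $i(\F,\cdot)$ determines $\F$. A pair $\F,\G$ \emph{fills} if $i(\F,\cdot)+i(\G,\cdot)$ has no zero on $\MF$. Uniquely ergodic foliations, which we always take to be minimal, are dense in $\MF$. If $\M$ is uniquely ergodic and $i(\M,\F)=0$, then $\F$ is a multiple of $\M$. See \cite{FLP,Ma}.

Let $Q(X)$ be the space of integrable holomorphic quadratic differentials on $X$, with the norm $\|q\|=\int_X|q|$. Let $\Q$ be the bundle of non-zero differentials over $\T$, and let $\Q^1U$ be the set of those of norm one over $U\subset \T$. The vertical and horizontal foliations of $q$ are denoted by $\F_v(q)$ and $\F_h(q)=\F_v(-q)$. They satisfy $i(\F_v(q),\F_h(q))=\|q\|$.

\begin{theorem}[\cite{HM,GM}]\label{thm:GM}
The map sending $q\in Q(X)$ to $(X,\F_v(q))$ is a homeomorphism $\Q\to\T\times\MF$. The map $q\mapsto(\F_v(q),\F_h(q))$ is a homeomorphism from $\Q$ onto the open subset of $\MF\times\MF$ consisting of filling pairs.
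\end{theorem}

Let $q_X(\F)\in Q(X)$ be the differential with vertical foliation $\F$, and let $J_X\F$ be its horizontal foliation.

\subsection{Extremal length}
We have $\Ext_X(\F)=\|q_X(\F)\|$. This function is continuous in $(X,\F)$ and homogeneous of degree two in $\F$. We identify $Q(X)$ with the real cotangent space at $X$ by letting $q$ act on Beltrami differentials as $\mu\mapsto-2\operatorname{Re}\int_X\mu q$.

\begin{theorem}\label{thm:ext}
Let $X,Y\in\T$ and $\F,\G\in\MF$.
\begin{enumerate}
\item \textup{(Kerckhoff's formula \cite{Ke})} $e^{2d_\T(X,Y)}$ is the maximum of $\Ext_X/\Ext_Y$ on $\MF$.
\item \textup{(Minsky's inequality \cite{Mi,GM})} $i(\F,\G)^2\le\Ext_X(\F)\Ext_X(\G)$, with equality if and only if $\G$ is a multiple of $J_X\F$.
\item \textup{(Gardiner's formula \cite{Ga})} The function $X\mapsto\Ext_X(\F)$ is $C^1$, and its differential at $X$ is $q_X(\F)$.
\end{enumerate}
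\end{theorem}

\subsection{Teichm\"uller disks}\label{sec:disks}
Let $q\in Q(X)$ have norm one. For $(a,b)\in\R^2\setminus\{0\}$, let $\F_q(a,b)$ be the foliation with transverse measure $|a\operatorname{Re}\sqrt q+b\operatorname{Im}\sqrt q|$. It depends continuously on $(a,b)$. Two independent vectors give the two foliations of a differential obtained from $q$ by a linear change of flat coordinates. These foliations therefore fill, and
\begin{equation}\label{eq:det}
i\big(\F_q(a,b),\F_q(c,d)\big)=|ad-bc|.
\end{equation}
If $X_t$ is the point at time $t$ on the Teichm\"uller geodesic of $q$, then
\begin{equation}\label{eq:disk}
\Ext_{X_t}\big(\F_q(a,b)\big)=e^{-2t}a^2+e^{2t}b^2 .
\end{equation}

\subsection{Period coordinates}\label{sec:period}
Call $q\in Q(X)$ \emph{principal} if its zeros are simple and it has a pole at every puncture. The other differentials form a proper complex algebraic subset of $Q(X)$. We recall the standard local description of $\Q$ near a principal $q_0$; see \cite{HM,Ve} and \cite[\S5]{Du}.

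Let $\widehat X$ be the branched double cover on which $\sqrt{q_0}$ is defined, and let $E$ be the anti-invariant part of $H^1(\widehat X;\R)$. This space has dimension $N$ and carries the symplectic form $\omega(u,v)=\frac12\int_{\widehat X}u\wedge v$. Writing $[\sqrt q]=x+\ii y$ gives real analytic coordinates $(x,y)\in E\times E$ on $\Q$ near $q_0$, in which
\[
\|q\|=\omega(x,y).
\]
We always take the range of the chart to be a product of two small convex open sets. Then $\F_v(q)$ depends only on $x$, because it is determined by the widths of the edges of a triangulation by saddle connections. Conversely, $\F_v(q)$ determines $x$. Indeed, if $x_1$ and $x_2$ give the same foliation, then $(x_1,y)$ and $(x_2,y)$ represent the same differential, by Theorem \ref{thm:GM}. The same holds for $\F_h(q)$ and $y$.

Let $q=(x,y)$ lie over $X$, and let $*=*_q$ be the Hodge star on $E$ for the double cover of $q$. The variation of $[\sqrt q]$ in the direction $\eta\in Q(X)$ is $[\eta/(2\sqrt q)]$, and these classes run over all anti-invariant holomorphic $1$-forms. Thus $\eta$ has coordinates $(u,*u)$, and every $u\in E$ occurs. The operator $*$ preserves $\omega$, and $*^2=-1$, $*x=y$. We have
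\begin{equation}\label{eq:star}
\det *=1,\qquad \omega(x,*u)=\omega(u,y),\qquad \omega(u,*u)=\frac14\int_X\frac{|\eta|^2}{|q|}.
\end{equation}
The derivative of the norm in the direction $\eta$ is therefore $2\omega(u,y)$. In particular, if $\|q\|=1$, the tangent space at $q$ of the unit sphere of $Q(X)$ is
\begin{equation}\label{eq:tangent}
\{(u,*u):\omega(u,y)=0\}.
\end{equation}

\subsection{Two rigidity theorems}
By our convention, both $S$ and $S'$ satisfy the condition $2g+n\ge5$ of the first theorem.

\begin{theorem}[Royden \cite{Ro}, Earle--Kra \cite{EK}; see also \cite{EM}]\label{thm:Royden}
Let $X$ and $Y$ be Riemann surfaces of finite type, each with $2g+n\geq5$. If there is a complex linear isometry from $Q(X)$ onto $Q(Y)$, then $X$ and $Y$ are conformally equivalent.
\end{theorem}

\begin{theorem}[Shiffman {\cite[Theorem 3]{Sh}}]\label{thm:Sh}
Let $A\subset\R\mathrm{P}^N$ be open and connected, where $N\ge2$, and let $\Phi:A\to\R\mathrm{P}^N$ be a continuous injection. Suppose that there is an open set of lines meeting $A$, whose union contains $A$, such that $\Phi(\ell\cap A)$ lies in a line for each line $\ell$ of this set. Then $\Phi$ is the restriction of a projective transformation.
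\end{theorem}

\section{The geometry of horospheres}\label{sec:horo}

For $X\in\T$ and an open set $U\subset\T$, put
\[
\Sigma_X=\{\F\in\MF:X\in\HS(\F)\},\qquad \Omega(U)=\bigcup_{X\in U}\Sigma_X .
\]
The set $\Sigma_X$ is a sphere of dimension $N-1$, on which $J_X$ is an involution. By Gardiner's formula, extremal length functions have no critical points. So horospheres are $C^1$-hypersurfaces. Moreover, if $\F\in\Sigma_X$, then every connected neighborhood of $X$ contains points on both sides of $\HS(\F)$. This persists under small changes of $\F$, so $\Omega(U)$ is open. We write $\cHB(\F)=\HB(\F)\cup\HS(\F)$.

\subsection{Tangent and transverse horospheres}
The first lemma is essentially contained in \cite[\S3]{ST}.

\begin{lemma}\label{lem:tangent}
Let $\F,\G\in\MF$ be distinct.
\begin{enumerate}
\item The set $\cHB(\F)\cap\cHB(\G)$ is empty if $i(\F,\G)>1$, and has at most one point if $i(\F,\G)=1$. The latter applies when $\F\in\Sigma_X$ and $\G=J_X\F$.
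\item Let $\F,\G\in\Sigma_X$ with $\G\ne J_X\F$. Then $X$ is not isolated in $\HS(\F)\cap\HS(\G)$, and $\HB(\F)\cap\HB(\G)\neq\emptyset$. For every neighborhood $W$ of $X$, the set $\HS(\F_1)\cap\HS(\G)\cap W$ is non-empty for all $\F_1$ close to $\F$.
\item $\HS(\F)\cap\HS(\G)$ is nowhere dense in $\HS(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ lies in both closed horoballs, Minsky's inequality gives $i(\F,\G)\le1$. Equality forces $\F\in\Sigma_X$ and $\G=J_X\F$, and then $X$ is determined by Theorem \ref{thm:GM}. This proves (1).

In (2), the differentials $q_X(\F)$ and $q_X(\G)$ have norm one and are neither equal nor opposite. So they are linearly independent over $\R$, and the horospheres are transverse at $X$. As $N>2$, the first two claims follow. There is also a path in $\HS(\G)\cap W$ from $\HB(\F)$ to the complement of $\cHB(\F)$. This path meets $\HS(\F_1)$ for all $\F_1$ close to $\F$.

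Statement (3) follows from (1) and from transversality.
\end{proof}

\subsection{Existence of horospheres in a given position}

\begin{lemma}\label{lem:join}
Let $X,Z\in\T$ be distinct, and let $\F\in\MF$.
\begin{enumerate}
\item There is $\G\in\Sigma_X\cap\Sigma_Z$ with $i(\F,\G)>0$. In particular, any two points lie on a common horosphere.
\item The set $\{\G\in\Sigma_Z:X\in\HB(\G)\}$ is non-empty. Its frontier in $\Sigma_Z$ is an infinite subset of $\Sigma_X$.
\item If $X\notin\cHB(\F)$, there is $X_1\in\HS(\F)$ such that $X\in\HS(J_{X_1}\F)$.
\item If $X\in\HB(\F)$, $\G\in\Sigma_X$ and $i(\F,\G)>0$, then $\HS(\G)$ meets $\HS(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Teichm\"uller's theorem, $Z=X_t$ for some $q\in Q(X)$ of norm one and some $t>0$. Choose $a,b>0$ with $a^2+b^2=e^{-2t}a^2+e^{2t}b^2=1$. By \eqref{eq:disk}, both foliations $\F_q(a,\pm b)$ belong to $\Sigma_X\cap\Sigma_Z$. They fill, so one of them has positive intersection with $\F$.

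(2) By Kerckhoff's formula, $\Ext_X-1$ takes both signs on the sphere $\Sigma_Z$. This sphere cannot be disconnected by a finite set.

(3) Write $\F=\F_q(r,0)$ with $q\in Q(X)$ of norm one and $r>1$. Put $\G=\F_q(\sqrt{1-r^{-2}},r^{-1})\in\Sigma_X$. The pair $\F,\G$ fills and has intersection number one. Take for $X_1$ the surface underlying the corresponding differential.

(4) As in \cite[\S3]{ST}, we follow a horocycle. Let $q=q_X(\G)$. For $s\ge0$, the pair $\G,\F_q(s,1)$ defines a differential of norm one on a surface $Z_s\in\HS(\G)$. The path $Z_s$ is continuous and starts at $X$. Since $\F_q(1,1/s)\to\G$ as $s\to\infty$,
\[
\Ext_{Z_s}(\F)\ge i(\F,\F_q(s,1))^2=s^2\,i(\F,\F_q(1,1/s))^2\longrightarrow\infty .
\]
So the path crosses $\HS(\F)$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $W\subsetneq\T$ be open and non-empty. There are $X\in\partial W$ and $\F_0\in\Sigma_X$ such that $\Sigma_X\setminus\{\F_0,J_X\F_0\}\subset\Omega(W)$.
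\end{lemma}

\begin{proof}
Identify $\T$ with $\R^N$ by a diffeomorphism. Let $D$ be the largest open Euclidean ball in $W$ with a given center, and let $X\in\partial D\setminus W$. By Gardiner's formula, exactly two horospheres are tangent to $\partial D$ at $X$, and they are exchanged by $J_X$. Every other horosphere through $X$ enters $D$.
\end{proof}

\subsection{A criterion for continuity}
Let $U\subset\T$ be open and let $f:U\to\T'$ weakly preserve horospheres. For $\F\in\Omega(U)$ and a foliation $\cL$ on $S'$, write
\[
\F\goes\cL\quad\text{if}\quad f(\HS(\F)\cap U)\subset\HS(\cL).
\]
For each $\F\in\Omega(U)$, choose a foliation $f_*\F$ with $\F\goes f_*\F$. This choice need not be unique. In any case, $f_*(\Sigma_X)\subset\Sigma_{f(X)}$.

\begin{proposition}\label{prop:cont}
If $f_*(\Sigma_X)$ is dense in $\Sigma_{f(X)}$ for every $X\in U$, then $f$ is continuous.
\end{proposition}

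\begin{proof}
Suppose that $X_k\to X$ in $U$, and that $d_\T(Y,f(X_k))\ge\varepsilon>0$, where $Y=f(X)$. By Kerckhoff's formula and density at $X_k$, there are $\F_k\in\Sigma_{X_k}$ with $\Ext_Y(f_*\F_k)>e^{\varepsilon}$. Write $f_*\F_k=r_k\cL_k$ with $\cL_k\in\Sigma_Y$ and $r_k>e^{\varepsilon/2}$. After passing to a subsequence, $\F_k\to\F\in\Sigma_X$ and $\cL_k\to\cL\in\Sigma_Y$.

The set of $\M\in\Sigma_Y$ with $i(\cL,\M)>e^{-\varepsilon/2}$ is open and contains $J_Y\cL$. By density at $X$, it contains $f_*\G$ for some $\G\in\Sigma_X\setminus\{\F,J_X\F\}$. For large $k$ we then have $i(f_*\F_k,f_*\G)>1$, so $\HS(f_*\F_k)$ and $\HS(f_*\G)$ are disjoint. But $\HS(\F_k)$ and $\HS(\G)$ meet in $U$ for large $k$, by Lemma \ref{lem:tangent}(2). This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:closed}
Suppose that $f$ is continuous. If $\F_k\goes\cL_k$, $\F_k\to\F\in\Omega(U)$ and $\cL_k\to\cL$, then $\F\goes\cL$.
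\end{lemma}

\begin{proof}
Let $X\in\HS(\F)\cap U$. Since $\Omega(W)$ is open for every open neighborhood $W$ of $X$, there are $X_k\in\HS(\F_k)$ with $X_k\to X$. Pass to the limit in $\Ext_{f(X_k)}(\cL_k)=1$.
\end{proof}

\section{Horosphere-preserving embeddings}\label{sec:emb}

In this section $N=N'$, and $f:U\to\T'$ is a continuous injection that weakly preserves horospheres. By invariance of domain, $f$ is a homeomorphism onto an open set $V$.

\subsection{The lift to quadratic differentials}

\begin{lemma}\label{lem:lift}
The foliation $f_*\F$ is unique for each $\F\in\Omega(U)$. There is a homeomorphism $\hat f:\Q^1U\to\Q^1V$ covering $f$ such that
\[
\F_v(\hat f(q))=f_*\F_v(q),\qquad \F_h(\hat f(q))=f_*\F_h(q).
\]
The map $\F_v\circ\hat f^{-1}$ is locally constant on each level set of $\F_v$ in $\Q^1V$, and likewise for $\F_h$.
\end{lemma}

\begin{proof}
By invariance of domain, $f(\HS(\F)\cap U)$ is open in $\HS(f_*\F)$. So $f$ carries the germ of $\HS(\F)$ at any point $X\in \HS(\F)\cap U$ onto the germ of $\HS(f_*\F)$ at $f(X)$. By Lemma \ref{lem:tangent}(3), $f_*\F$ is unique and $f_*$ is injective on $\Sigma_X$. By parts (1) and (2) of that lemma, $J_X\F$ is the only element of $\Sigma_X$ whose horosphere has $X$ as an isolated point of intersection with $\HS(\F)$. Hence $f_*J_X=J_{f(X)}f_*$ on $\Sigma_X$.

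If $\F_k\to\F$ in $\Omega(U)$, choose points $X_k\in\HS(\F_k)$ converging in $U$. The foliations $f_*\F_k\in\Sigma_{f(X_k)}$ stay in a compact set, so they converge to $f_*\F$ by Lemma \ref{lem:closed}. Thus $f_*$ is continuous. Being a continuous injection between spheres of the same dimension, $f_*:\Sigma_X\to\Sigma_{f(X)}$ is onto.

Define $\hat f(q_X(\F))=q_{f(X)}(f_*\F)$ for $X\in U$ and $\F\in\Sigma_X$. This is a continuous bijection between manifolds of the same dimension, hence a homeomorphism, and it satisfies the two formulas. The last statement for $\F_v$ restates the property of germs proved above. For $\F_h$, use $\hat f(-q)=-\hat f(q)$.
\end{proof}

\subsection{The lift is linear in period coordinates}
Fix $X_0\in U$. Principal differentials are open and dense in each unit sphere. So there is $q_0\in Q(X_0)$ of norm one such that both $q_0$ and $\hat f(q_0)$ are principal. Take period coordinates at these two points, and identify the two symplectic spaces with a single $(E,\omega)$. Write $q_0=(x_0,y_0)$. In both charts, the differentials of norm one form an open part of the quadric
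\[
\mathcal Z=\{(x,y)\in E\times E:\omega(x,y)=1\}.
\]

\begin{lemma}\label{lem:proj}
There are projective transformations $\Phi,\Psi$ of $E$ such that $\hat f(x,y)=(\Phi(x),\Psi(y))$ for $(x,y)\in\mathcal Z$ near $(x_0,y_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift} and \S\ref{sec:period}, the first coordinate of $\hat f(x,y)$ is a function $\Phi(x)$ of $x$ alone. It is defined and continuous near $x_0$, as we see by taking $y=y_0/\omega(x,y_0)$. In the same way, the second coordinate is a continuous function $\Psi(y)$. The slices of $\mathcal Z$ on which one coordinate is fixed meet the charts in convex sets. So the last statement of Lemma \ref{lem:lift} shows that $\hat f^{-1}$ also has this product form. Therefore $\Phi$ and $\Psi$ are homeomorphisms from neighborhoods $A$ of $x_0$ and $B$ of $y_0$ onto open sets. After shrinking $A$ and $B$, we have
\begin{equation}\label{eq:inc}
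\omega(x,y)=1\iff\omega(\Phi(x),\Psi(y))=1\qquad(x\in A,\ y\in B).
\end{equation}

Take $A$ to be a ball so small that $y_0/\omega(x,y_0)\in B$ for all $x\in A$. Consider the lines meeting $A$ that have the form
\[
\ell=\{x:\omega(x,y_j)=1,\ 1\le j\le N-1\},
\]
where $y_1,\dots,y_{N-1}\in B$ are linearly independent. They form an open set of lines. They cover $A$, because for $x\in A$ the hyperplane $\omega(x,\cdot)=1$ meets $B$. By \eqref{eq:inc}, $\Phi(\ell\cap A)=P\cap\Phi(A)$, where $P$ is the affine subspace defined by the equations $\omega(\cdot,\Psi(y_j))=1$. Thus a non-empty open subset of $P$ is homeomorphic to an open subset of a line, and $P$ is a line. By Theorem \ref{thm:Sh}, $\Phi$ is projective near $x_0$. The argument for $\Psi$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:linear}
The maps $\Phi$ and $\Psi$ are linear, and $\omega(\Phi x,\Psi y)=\omega(x,y)$ for all $x,y\in E$.
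\end{lemma}

\begin{proof}
Let $q=(x,y)\in\mathcal Z$ be near $q_0$, and let $q'=(x',y')$ be its image. Let $*$ and $*'$ be their Hodge stars, and write $d\Phi$, $d\Psi$ for the derivatives at $x$ and $y$. By \eqref{eq:inc}, the functions $\omega(\Phi(\cdot),\Psi(\cdot))-1$ and $\omega-1$ define the same hypersurface near $q$. Both have non-zero differential at $q$. So there is $c\neq0$ such that
\[
\omega(d\Phi\,u,y')=c\,\omega(u,y),\qquad \omega(x',d\Psi\,v)=c\,\omega(x,v)\qquad(u,v\in E).
\]
Consider the linear map $R=(d\Phi)^{-1}(*')^{-1}\,d\Psi\,*$. Since $\hat f$ maps unit spheres of fibers to unit spheres of fibers, \eqref{eq:tangent} shows that $R$ is the identity on the hyperplane $K=\ker\omega(\cdot,y)$. For any $u\in E$, \eqref{eq:star} gives
\begin{align*}
c\,\omega(Ru,y)&=\omega(d\Phi\,Ru,y')=\omega(x',*'d\Phi\,Ru)\\
&=\omega(x',d\Psi(*u))=c\,\omega(x,*u)=c\,\omega(u,y).
\end{align*}
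So $R$ is also the identity on $E/K$, and $\det R=1$. As $\det*=\det*'=1$, we obtain
\begin{equation}\label{eq:jac}
\det d\Phi(x)=\det d\Psi(y)\qquad\text{for }(x,y)\in\mathcal Z\text{ near }q_0.
\end{equation}

The Jacobian of $\Phi$ is a non-zero constant times $\lambda^{-(N+1)}$, where the affine function $\lambda$ is the denominator of $\Phi$. By \eqref{eq:jac}, the linear part of $\lambda$ vanishes on $\ker\omega(\cdot,y)$ for all $y$ near $y_0$. Hence $\lambda$ is constant and $\Phi$ is affine. So is $\Psi$, by symmetry.

Now the quadratic polynomial $\omega(\Phi x,\Psi y)-1$ vanishes on an open part of the smooth irreducible quadric $\mathcal Z$. It is therefore a constant multiple of $\omega(x,y)-1$. Comparing terms of degree one gives $\Phi(0)=\Psi(0)=0$. Comparing constant terms then shows that the multiple is one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

\begin{lemma}\label{lem:isom}
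The map $f$ is real analytic near $X_0$. For all $X$ near $X_0$, there is an isometry from $Q(X)$ onto $Q(f(X))$ that is complex linear or antilinear.
\end{lemma}

\begin{proof}
Let $\Lambda(x,y)=(\Phi x,\Psi y)$, viewed as a map of quadratic differentials near $q_0$. It agrees with $\hat f$ on differentials of norm one, and it commutes with positive scaling. So $\Lambda$ is a real analytic local diffeomorphism covering $f$. Hence $f$ is a real analytic diffeomorphism near $X_0$.

The map $\Lambda$ preserves norms. The vertical foliation $\F'$ of $\Lambda(q)$ depends only on the vertical foliation $\F$ of $q$. Thus $\Ext_{f(X)}(\F')=\Ext_X(\F)$ for $(X,\F)$ near $(X_0,\F_v(q_0))$. Differentiating in $X$ and using Gardiner's formula, we get $(df_X)^*\Lambda(q)=q$ for $q\in Q(X)$ near $q_0$.

Fix $X$ near $X_0$. We have shown that $\Lambda$ agrees, on a non-empty open set $O\subset Q(X)$, with a real linear isomorphism $T:Q(X)\to Q(f(X))$. The functions $\|q\|$ and $\|Tq\|$ agree on $O$. They are real analytic on the set where both $q$ and $Tq$ are principal. This set is connected and dense, since its complement is a real algebraic set of codimension at least two. So $T$ is an isometry.

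Let $q\in O$ and $q'=Tq$. If $\eta\in Q(X)$ has coordinates $(u,*u)$ at $q$, then $T\eta$ has coordinates $(\Phi u,\Psi(*u))$ at $q'$. Lemma \ref{lem:linear} and \eqref{eq:star} now give
\[
\int\frac{|T\eta|^2}{|q'|}=\int\frac{|\eta|^2}{|q|}.
\]
Take $\eta=\ii q$ and $\eta'=T\eta$. Then $\int|\eta'|^2/|q'|$, $\|\eta'\|$ and $\|q'\|$ are all equal to $\|q\|$, so
\[
\int\frac{(|\eta'|-|q'|)^2}{|q'|}=0.
\]
The meromorphic function $\eta'/q'$ is therefore a constant $\zeta$ of modulus one. From $\|q'+\eta'\|=\|q+\ii q\|$ we get $|1+\zeta|=\sqrt2$, that is, $\zeta=\pm\ii$. Hence $O$ is covered by the two real subspaces $\{q:T(\ii q)=\pm\ii Tq\}$, and one of them is all of $Q(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Apply Theorem \ref{thm:Royden} to $X$ and either $f(X)$ or its mirror image. For each $X$ near $X_0$, we obtain a geometric map $\sigma$ with $f(X)=\sigma(X)$. There are only countably many geometric maps. By Baire's theorem, one of them agrees with $f$ on a non-empty open subset of a small connected neighborhood of $X_0$. Both maps are real analytic, so they agree on that whole neighborhood. As $X_0$ was arbitrary, $f$ agrees with a geometric map on each component of $U$.

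Suppose that $f=\sigma_1$ and $f=\sigma_2$ on components $U_1$ and $U_2$. The open set $\Omega(U_1)\cap\Omega(U_2)$ is non-empty by Lemma \ref{lem:join}(1). On it, both $\sigma_1$ and $\sigma_2$ act as $f_*$. It contains a filling pair, for example two non-proportional uniquely ergodic foliations. By Theorem \ref{thm:GM}, the nearby pairs determine an open set of points of $\T$, and $\sigma_1=\sigma_2$ at these points. So $\sigma_1=\sigma_2$ everywhere.
\end{proof}

\section{Arbitrary maps of Teichm\"uller space}\label{sec:global}

Geometric maps are surjective, which gives one direction of Theorem \ref{thm:main}. For the other, let $f:\T\to\T'$ weakly preserve horospheres, and assume that its image meets every horoball. We use the notation $\goes$ and $f_*$ of \S\ref{sec:horo}, with $U=\T$.

\subsection{Continuity}

\begin{lemma}\label{lem:far}
Let $Y\in\T'$, and let $\cO\subset\Sigma_Y$ be open and non-empty. There is $Z\in\T$ such that $f(Z)\ne Y$ and $\Sigma_Y\cap\Sigma_{f(Z)}\subset\cO$.
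\end{lemma}

\begin{proof}
Choose a uniquely ergodic $\M\in\cO$. By compactness, there is $\delta\in(0,1)$ such that $i(\M,\cdot)\ge\delta$ on $\Sigma_Y\setminus\cO$. Choose $Z$ with $f(Z)\in\HB(\M/\delta)$. Then $f(Z)\neq Y$, and Minsky's inequality gives $i(\M,\cdot)<\delta$ on $\Sigma_{f(Z)}$.
\end{proof}

\begin{lemma}\label{lem:all}
The map $f$ is continuous. For each $X\in\T$ and each $\cL\in\Sigma_{f(X)}$, there is $\F\in\Sigma_X$ with $\F\goes\cL$.
\end{lemma}

\begin{proof}
Given a non-empty open set $\cO\subset\Sigma_{f(X)}$, take $Z$ as in Lemma \ref{lem:far}. Any $\F\in\Sigma_X\cap\Sigma_Z$ satisfies $f_*\F\in\cO$. So $f_*(\Sigma_X)$ is dense in $\Sigma_{f(X)}$, and Proposition \ref{prop:cont} applies. The second statement follows from this density, the compactness of $\Sigma_X$, and Lemma \ref{lem:closed}.
\end{proof}

\begin{lemma}\label{lem:balls}
If $\F\goes\cL$, then $f(\cHB(\F))\subset\cHB(\cL)$.
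\end{lemma}

\begin{proof}
Suppose that $X\in\HB(\F)$ and that $Y=f(X)$ lies outside $\cHB(\cL)$. Then the open set $\cO=\{\M\in\Sigma_Y:i(\cL,\M)>1\}$ is non-empty, since it contains a multiple of $J_Y\cL$. Take $Z$ as in Lemma \ref{lem:far}. By Lemma \ref{lem:join}(1) and (4), there is $\G\in\Sigma_X\cap\Sigma_Z$ such that $\HS(\G)$ meets $\HS(\F)$. Then $\HS(f_*\G)$ meets $\HS(\cL)$. As $f_*\G\in\cO$, this contradicts Lemma \ref{lem:tangent}(1).
\end{proof}

\subsection{Injectivity}

\begin{lemma}\label{lem:nonconst}
The map $f$ is not constant on any non-empty open set.
\end{lemma}

\begin{proof}
Suppose that the interior $W$ of $f^{-1}(Y)$ is non-empty for some $Y$. By Lemma \ref{lem:far}, $W\neq\T$. Let $X\in\partial W$ and $\F_0$ be given by Lemma \ref{lem:touch}. By continuity, $f(X)=Y$.

Take a real basis of $Q(Y)$ consisting of vectors of norm one, together with their negatives. Let $\cO_1,\dots,\cO_{2N'}\subset\Sigma_Y$ be small neighborhoods of the vertical foliations of these differentials. For any choice of $\cL_j\in\cO_j$ and any non-zero tangent vector at $Y$, one of the covectors $q_Y(\cL_j)$ is positive on that vector. By Gardiner's formula, $Y$ is then an isolated point of $\bigcap_j\cHB(\cL_j)$.

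Let $Z_j$ be given by Lemma \ref{lem:far} for $\cO_j$. Note that $Z_j\ne X$. By Lemma \ref{lem:join}(2), the set $\{\F\in\Sigma_{Z_j}:X\in\HB(\F)\}$ has a frontier point in $\Sigma_X\setminus\{\F_0,J_X\F_0\}$, and hence in the open set $\Omega(W)$. So there is
\[
\F_j\in\Sigma_{Z_j}\cap\Omega(W)\quad\text{with}\quad X\in\HB(\F_j).
\]
The horosphere of $\cL_j=f_*\F_j$ contains $Y$ and $f(Z_j)$, so $\cL_j\in\cO_j$. By Lemma \ref{lem:balls}, $f$ maps the neighborhood $\bigcap_j\HB(\F_j)$ of $X$ into $\bigcap_j\cHB(\cL_j)$. Since $f$ is continuous and $Y$ is isolated in the latter set, $f$ equals $Y$ near $X$. This contradicts $X\notin W$.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $f$ is injective. Moreover, if $\F,\G\in\Sigma_X$, $\F\goes\cL$ and $\G\goes J_{f(X)}\cL$, then $\G=J_X\F$.
\end{lemma}

\begin{proof}
Suppose that $\F\goes\cL$, $\G\goes\M$ and $i(\cL,\M)=1$. By Lemmas \ref{lem:balls} and \ref{lem:tangent}(1), $f$ takes at most one value on the open set $\HB(\F)\cap\HB(\G)$. By Lemma \ref{lem:nonconst},
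\begin{equation}\label{eq:disjoint}
\HB(\F)\cap\HB(\G)=\emptyset .
\end{equation}
Together with Lemma \ref{lem:tangent}(2), this proves the second statement.

Suppose that $f(X)=f(Z)=Y$ with $X\ne Z$. By Lemma \ref{lem:join}(2), choose $\F\in\Sigma_Z$ with $X\in\HB(\F)$. By Lemma \ref{lem:all}, choose $\G\in\Sigma_X$ with $\G\goes J_Y(f_*\F)$. The neighborhood $\HB(\F)$ of $X$ meets $\HB(\G)$, contrary to \eqref{eq:disjoint}.
\end{proof}

Combining Lemmas \ref{lem:all} and \ref{lem:inj}, we find that
\begin{equation}\label{eq:J}
\F\in\Sigma_X\ \text{ and }\ \F\goes\cL\quad\Longrightarrow\quad J_X\F\goes J_{f(X)}\cL .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
We still have to show that $N=N'$.

\begin{lemma}\label{lem:unique}
If $\F\goes\cL$ and $\F\goes\cL_1$, then $\cL=\cL_1$.
\end{lemma}

\begin{proof}
Let $\M$ be uniquely ergodic and not a multiple of $\cL$. Choose $Z_k\in\T$ with $\Ext_{f(Z_k)}(\M)\to0$. Since $i(\cL,\M)>0$, Minsky's inequality gives $\Ext_{f(Z_k)}(\cL)\to\infty$. By Lemma \ref{lem:balls}, $Z_k\notin\cHB(\F)$ for large $k$. By Lemma \ref{lem:join}(3), there is $X_k\in\HS(\F)$ with $Z_k\in\HS(J_{X_k}\F)$.

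Put $\M_k=J_{f(X_k)}\cL$. By \eqref{eq:J}, $f(Z_k)\in\HS(\M_k)$. Also, $\cL$, $\cL_1$ and $\M_k$ all belong to $\Sigma_{f(X_k)}$. Minsky's inequality yields
\[
i(\M_k,\M)\to0,\qquad i(\M_k,\cL_1)\le1=i(\M_k,\cL).
\]
The last equality keeps $\M_k$ away from zero. So every projective limit of $\M_k$ has zero intersection with $\M$, and is therefore the class of $\M$. It follows that $i(\M,\cL_1)\le i(\M,\cL)$. Such foliations $\M$ are dense, so $i(\cdot,\cL_1)\le i(\cdot,\cL)$. The reverse inequality holds by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $X\in\T$. By Lemma \ref{lem:unique}, $\F\goes\cL$ is equivalent to $\cL=f_*\F$. The map $f_*:\Sigma_X\to\Sigma_{f(X)}$ is thus surjective by Lemma \ref{lem:all}. It has closed graph by Lemma \ref{lem:closed}, so it is continuous. If $f_*\F_1=f_*\F_2=\cL$, choose $\G\in\Sigma_X$ with $\G\goes J_{f(X)}\cL$. Lemma \ref{lem:inj} gives $J_X\F_1=\G=J_X\F_2$, so $\F_1=\F_2$.

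The two spheres are therefore homeomorphic, and $N=N'$. Since $f$ is continuous and injective, Theorem \ref{thm:cont} shows that it is geometric.
\end{proof}

\subsection{Proof of Corollary \ref{cor:onto}}
Let $f:\T\to\T'$ be any map that preserves horospheres, and put $I=f(\T)$. By Lemma \ref{lem:join}(1), any two points of $I$ lie on a horosphere contained in $I$. If $I$ is dense, Theorem \ref{thm:main} applies.

Otherwise, apply Lemma \ref{lem:touch} to $W=\T'\setminus\overline I$. We obtain $Y\in\overline I$ and $\cL_0\in\Sigma_Y$. Let $Y_k\in I$ tend to $Y$, and let $Z\in I$. Choose $\cL_k\in\Sigma_Z\cap\Sigma_{Y_k}$ with $\HS(\cL_k)\subset I$. Then $\cL_k\notin\Omega(W)$. Any limit of this sequence lies in $(\Sigma_Z\cap\Sigma_Y)\setminus\Omega(W)$, so it equals $\cL_0$ or $J_Y\cL_0$. Hence
\[
I\subset\HS(\cL_0)\cup\HS(J_Y\cL_0).
\]
By Lemma \ref{lem:tangent}(3), every horosphere contained in $I$ is one of these two. They meet only at $Y$. If both were contained in $I$, a point other than $Y$ on each would give two points that lie on no common horosphere in $I$. So $I$ is a single horosphere.

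In this case every horosphere is mapped onto $I$, so $f$ is not injective. \qed

\section{The local theorem}\label{sec:local}

Let $V\subset\T'$ be open. Call two foliations \emph{adjacent} if they are the vertical and horizontal foliations of an element of $\Q^1V$. This is a symmetric relation on $\Omega(V)$. It means that the two horospheres are tangent at a point of $V$. The next proof uses the familiar fact that the diagonal matrices of $\mathrm{SL}(2,\R)$ are products of unipotent ones.

\begin{lemma}\label{lem:access}
Let $\cP\subset\Omega(V)$ contain every foliation adjacent to one of its elements. Then $\cP$ is open and closed in $\Omega(V)$.
\end{lemma}

\begin{proof}
The complement of $\cP$ has the same property, so it is enough to prove that $\cP$ is open. Let $\cL\in\cP$. Choose $q\in\Q^1V$ with $\F_v(q)=\cL$, and put $\M=\F_h(q)\in\cP$. By Theorem \ref{thm:GM}, every pair close to $(\cL,\M)$ with intersection number one is adjacent.

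For $t$ close to $1$, write $t=1+su$ with $s$ and $u$ small. By \eqref{eq:det}, consecutive terms of the sequence
\[
\cL=\F_q(1,0),\quad \F_q(s,1),\quad \F_q(t,u),\quad \F_q(0,1/t),\quad \F_q(t,0)=t\cL
\]
have intersection number one. The terms are alternately close to $\cL$ and to $\M$, so consecutive terms are adjacent. Hence $t\cL\in\cP$ for all $t$ close to $1$.

Any $\M_1$ close to $\M$ is adjacent to $\cL/i(\cL,\M_1)$, and therefore belongs to $\cP$. So $\M$ is an interior point of $\cP$. Exchanging the roles of $\cL$ and $\M$ shows that $\cL$ is an interior point as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $\F\in\Omega(U)$, let $f_*\F$ be the foliation with
\[
f(\HS(\F)\cap U)=\HS(f_*\F)\cap V .
\]
By Lemma \ref{lem:tangent}(3), it is the only $\cL$ with $\F\goes\cL$. The same lemma and the injectivity of $f$ show that $f_*$ is injective.

\smallskip
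\textbf{Step 1:} $f_*(\Sigma_X)=\Sigma_{f(X)}$ for each $X\in U$.

Let $\F\in\Sigma_X$. The horospheres of $\F$ and $J_X\F$ meet only at $X$. Since $f$ is injective, the horospheres of $f_*\F$ and $f_*J_X\F$ meet in $V$ only at $f(X)$. By Lemma \ref{lem:tangent}(2), $f_*J_X\F=J_{f(X)}f_*\F$.

Put $\cP=f_*(\Omega(U))$. Suppose that $\M$ is adjacent to $f_*\F\in\cP$, say $\M=J_Yf_*\F$ with $Y\in\HS(f_*\F)\cap V$. Then $Y=f(Z)$ for some $Z\in\HS(\F)\cap U$, and $\M=f_*J_Z\F\in\cP$. So Lemma \ref{lem:access} applies to $\cP$. The connected set $\Sigma_{f(X)}$ meets $\cP$, hence is contained in $\cP$. Finally, if $f_*\F\in\Sigma_{f(X)}$, then $\F\in\Sigma_X$, because $f$ is injective.

\smallskip
\textbf{Step 2:} $f$ is the restriction of a geometric map, and $f(U)=V$.

By Step 1 and Proposition \ref{prop:cont}, $f$ is continuous. By Lemma \ref{lem:closed}, the bijection $f_*:\Sigma_X\to\Sigma_{f(X)}$ has closed graph. So it is a homeomorphism, and $N=N'$. Theorem \ref{thm:cont} now gives the first claim. Every point of $V$ lies on a horosphere through $f(X)$, and by Step 1 the part of that horosphere in $V$ is contained in $f(U)$. This gives the second claim.
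\end{proof}

\end{document}
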